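\documentclass[11pt]{article}
\usepackage[width=16cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\delbar}{\overline{\partial}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
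\DeclareMathOperator{\Spec}{Spec}

\title{\Large Brane quantization beyond toric Poisson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}

\begin{abstract}
Bischoff and Gualtieri obtained the noncommutative coordinate ring of a toric Poisson variety by computing morphisms between generalized complex branes in a multiplicative polarization of the symplectic groupoid. We carry out this construction for every projective manifold with an ample Poisson module which is preserved by a torus, of any dimension, with coisotropic orbits. The outcome is an explicit flat deformation of the homogeneous coordinate ring. This covers torus R-matrices on arbitrary projective manifolds, the twisted coordinate rings of holomorphic flows, and Poisson structures which come from no R-matrix.

We also prove the converse. If a multiplicative polarization has the correct classical limit and admits an identity morphism, then such a torus exists. In particular, the method cannot reach the Sklyanin or the Weyl deformation of the projective plane.
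\end{abstract}

\tableofcontents

\section{Introduction}

An ample line bundle $L$ on a compact complex manifold $M$ has a homogeneous coordinate ring
\[
R=\bigoplus_{n\geq 0}H^0(M,L^{\otimes n}),
\]
whose summands quantize the multiples of a K\"ahler form and whose product remembers the complex structure. A holomorphic Poisson structure $\sigma$ deforms $M$ as a generalized complex manifold. If $L$ is a \emph{Poisson module}, so that $\sigma$ has an invariant lift $\hat\sigma$ to the associated $\CC^*$-bundle, then the powers of $L$ deform to generalized complex branes $B_n$~\cite{Gu}. The morphisms between these branes should form a noncommutative deformation of $R$.

Bischoff and Gualtieri~\cite{BG} proposed a way to compute these morphisms, in the spirit of Gukov and Witten~\cite{GW}. They lift the pair $(B_n,B_0)$ to a space-filling A-brane $\cB_{n,0}$ in the symplectic groupoid, and set
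\[
\cA=\bigoplus_{n\geq0}\Hom(\cL,\cB_{n,0}),
\]
where $\cL$ is the identity bisection. A morphism is a section which is flat along those leaves of a \emph{multiplicative holomorphic Lagrangian polarization} which meet $\cL$, and morphisms are composed using the groupoid product. Their main result \cite[Theorem 3.6]{BG} treats a toric manifold, with $\hat\sigma$ induced by an R-matrix $C$ for the torus. It identifies $\cA$ with the vector space $R$, with product $e^{\frac{i}{4\pi}C(\lambda,\nu)}fg$ on elements $f,g$ of weights $\lambda,\nu$. The proof uses an explicit groupoid and a completely integrable system on it, and the authors express the hope that their ideas apply more generally.

In this paper we determine how far the method extends. Suppose that the Poisson module is preserved by a torus $T$ \emph{all of whose orbits are coisotropic}. We assume neither a dense orbit nor an R-matrix, and $T$ may even act trivially on $M$. We construct the groupoid and a multiplicative polarization, and we prove in Theorem~\ref{main} that $\cA$ is the vector space $R$ with the product
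\begin{equation}\label{introproduct}
f*g=\big(e^{-\frac12Y_\nu}f\big)\big(e^{\frac12Y_\lambda}g\big).
\end{equation}
Here the $Y_\lambda$ are commuting holomorphic vector fields extracted from $\hat\sigma$. They are multivalued in general, and so are the two factors in \eqref{introproduct}, but the product is single-valued. The theorem contains that of \cite{BG} and extends it to torus R-matrices on all projective manifolds. It also produces the twisted homogeneous coordinate ring~\cite{AVdB} of any holomorphic flow, and it quantizes certain elliptic ruled surfaces whose Poisson structure is not induced by any Lie algebra action.

One would like to remove the torus altogether. Theorem~\ref{range} shows that this is impossible. We consider an arbitrary multiplicative polarization, possibly singular, of an arbitrary symplectic groupoid integrating $\hat\sigma$. We ask only that its classical limit recover the sections of $L^{\otimes n}$, and that the leaves through the identity arrows be Bohr--Sommerfeld, so that there is an identity morphism. \emph{Such a polarization exists if and only if the Poisson module is preserved by a torus with coisotropic orbits.} On $\PP^2$, the only nonzero Poisson structures within reach are those which vanish on a triangle, or on a line together with a double line.

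Three steps are needed beyond the toric case. First, a division lemma and Hodge theory show that the hypothesis on orbits gives an abelian R-matrix on a covering space. The groupoid of Xu and Weinstein~\cite{Xu,We2} for this R-matrix descends. Second, Bohr--Sommerfeld leaves now occur in families, and we show that the deformed Lagrangian brane selects exactly those lying over the semistable locus. Third, for the converse, we reconstruct a torus from the polarization, and show that a non-coisotropic orbit forces nontrivial holonomy on nearby leaves.

Apart from \cite{BG}, whose framework and reduction construction we follow, we draw on several sources. Multiplicative polarizations were introduced by Hawkins~\cite{Ha}, and their infinitesimal data were described by him and by Jotz and Ortiz~\cite{JO}. Our polarization is a holomorphic analogue of the mixed polarization of Leung and Wang~\cite{LW}, and the extension of sections from the semistable locus is the argument of Guillemin and Sternberg~\cite{GS}. The algebras themselves are of a familiar kind. When the $Y_\lambda$ are single-valued, \eqref{introproduct} is a symmetric form of a Zhang twist~\cite{Zh}, whose Poisson counterpart is studied in~\cite{TWZ}, and deformations by torus R-matrices appear in~\cite{CLS}. Our contribution is to derive these algebras from branes, and to characterize the Poisson modules for which such a derivation is possible.

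\section{Poisson modules with torus symmetry}

\subsection{Poisson modules and their branes}\label{conventions}

Let $M$ be a connected projective manifold, let $L$ be an ample line bundle, and let $P$ be the complement of the zero section in $L^*$. We regard $R_n=H^0(M,L^{\otimes n})$ as the space of holomorphic functions of degree $n$ on $P$. The ring $R$ is finitely generated, and $P$ is the complement of the vertex in $\Spec R$. A Poisson module structure on $L$ is a $\CC^*$-invariant holomorphic Poisson structure $\hat\sigma$ on $P$, and $\sigma$ denotes its projection to $M$. Inversion identifies $P$ with the principal bundle used in \cite{BG}. To absorb constants, we put
\[
\Pi=\tfrac{i}{2\pi}\hat\sigma,\qquad \{f,g\}=\Pi(df,dg),\qquad X_u=\{\,\cdot\,,u\}.
\]
By the flow of a vector field $Y$ of type $(1,0)$ we mean that of $Y+\overline Y$. We write $e^Y$ for the time-one flow and $e^Yf=f\circ e^Y$.

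Choose a Hermitian metric of positive curvature on $L$, and let $\rho:P\to\mathbb R$ be the logarithm of the squared norm. The K\"ahler form is $\omega=\frac{i}{2\pi}\partial\delbar\rho$. The vector field $\Pi(\,\cdot\,,\partial\rho)$ is $\CC^*$-invariant, hence complete. Let $\varphi_\tau$ be its flow, on $P$ or on $M$. The branes of \cite{Gu} and \cite[Section 3.3]{BG} are the unitary line bundles
\begin{equation}\label{branes}
B_n=\Big(L^{\otimes n},\ d-\int_0^n\varphi_\tau^*\partial\rho\,d\tau\Big),
\end{equation}
where the connection acts on functions of degree $n$ on $P$.

\subsection{Coisotropic tori}\label{tori}

\begin{definition}
A \emph{symmetry torus} is an algebraic torus $T$ acting effectively on $P$ which contains the scaling group $\CC^*$ and preserves $\Pi$. It is \emph{coisotropic} if every $T$-orbit in $M$ is coisotropic for $\sigma$. Equivalently, $\Pi$ vanishes on the conormal bundle of every $T$-orbit in $P$.
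\end{definition}

Let $T$ be a symmetry torus. We write $T_c$ for its maximal compact subgroup, $\ft$ for its complex Lie algebra, $\Lambda\subset\ft^*$ for its character lattice, and $V_a$ for the holomorphic vector field generated by $a\in\ft$. Pairing with the generator of $\CC^*$ defines the degree of an element of $\ft^*$. Thus $R=\bigoplus_{\lambda\in\Lambda}R_\lambda$, where $V_af=\langle\lambda,a\rangle f$ for $f\in R_\lambda$. We always take the metric to be $T_c$-invariant. The moment map $\mu:M\to\Lambda\otimes\mathbb R$ is given by $\langle\mu,a\rangle=V_a\rho$, and its values have degree one. We use three standard facts.

\begin{enumerate}
\item[(T1)] For $p\in P$, the orbit $T_cp$ has arbitrarily small neighbourhoods with coordinates $x_1,\dots,x_d$ which are eigenfunctions of $\ft$, and which identify the neighbourhood with a product of $k$ annuli and $d-k$ discs. Near $p$, the $T$-orbit of $p$ is $x_{k+1}=\dots=x_d=0$. This follows from the slice theorem~\cite{Lu}, since the slice representation is a sum of characters and each of them extends to $T$.

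\item[(T2)] For an orbit $O\subset P$, put $\Delta_O=\mu(\overline O)$. This is the convex hull of the values of $\mu$ on those components of the fixed set $M^T$ which meet $\overline O/\CC^*$. The map $\mu$ induces a homeomorphism $\overline O/(T_c\cdot\CC^*)\to\Delta_O$, under which the orbits in $\overline O$ correspond to the open faces \cite[Theorem 2]{At}. In particular, $\mu(O)$ is the relative interior $\Delta_O^\circ$. We write $\Delta_p$ for $\Delta_{Tp}$.

\item[(T3)] For $\lambda\in\Lambda$ of degree $n>0$, the semistable locus
\[
P_\lambda=\{p\in P:\lambda\in n\Delta_p\}
\]
is the set of points at which some element of some $R_{k\lambda}$, $k\geq1$, is nonzero~\cite{Ki,Sj}. In particular it is Zariski open.
\end{enumerate}

Since the action is effective, the weights of $R$ span $\ft^*$. By (T2) and (T3), so does $\mu(M^T)$.

\subsection{Multivalued R-matrices}

In this section $T$ is coisotropic. We show that $\Pi$ comes from an R-matrix for the abelian Lie algebra $\ft\oplus\ft^*$, acting on a cover of $P$. Fix dual bases $a_i$ of $\ft$ and $\xi^i$ of $\ft^*$, and put $V_i=V_{a_i}$. We begin with a local statement.

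\begin{lemma}\label{division}
On a neighbourhood as in {\rm(T1)}, the following hold.
\begin{enumerate}
\item $\Pi=\sum_iV_i\wedge Y^i$ for some $\ft$-invariant holomorphic vector fields $Y^i$.
\item A $\ft$-invariant holomorphic vector field which is tangent to the generic orbits has the form $\sum_ig^iV_i$, for unique invariant holomorphic functions $g^i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be the vector space spanned by the fields $\epsilon_j=x_j\partial_{x_j}$, so that $\ft\subset E$. Expand $\Pi=\sum_mx^m\Pi_m$, with $m\in\ZZ^d\subset E^*$ and $\Pi_m\in\wedge^2E$. By invariance, only exponents $m$ which annihilate $\ft$ occur. Since the generic orbits are coisotropic, $\Pi_m\in\ft\wedge E$. Since $\Pi$ is holomorphic, $m_j\geq-1$ for $j>k$, and equality forces $\epsilon_j$ to divide $\Pi_m$.

If $j,l>k$, then $dx_j$ and $dx_l$ are conormal to the orbits along $x_j=x_l=0$. Hence $\{x_j,x_l\}$ vanishes there, and no term has $m_j=m_l=-1$ with $j\neq l$. A term with $m_j\geq0$ for all $j>k$ has the required form, because $x^mE$ consists of invariant holomorphic fields. Suppose that $m_j=-1$ for exactly one $j>k$, and write $\Pi_m=v\wedge\epsilon_j$. Then $\epsilon_j\notin\ft$, since $m$ annihilates $\ft$. As $\Pi_m$ vanishes in $\wedge^2(E/\ft)$, we may take $v\in\ft$, and $x^m\epsilon_j$ is invariant and holomorphic. We have divided the Laurent series into finitely many parts, and on each part the decomposition is obtained by applying a fixed linear map to the coefficients. The resulting series therefore converge.

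For the second statement, expand the vector field as $\sum_mx^mv_m$, with $v_m\in\ft$ and $m$ annihilating $\ft$. If $m_j=-1$ for some $j>k$, then $v_m$ is a multiple of $\epsilon_j\notin\ft$, and so it vanishes. Hence the series defines a holomorphic function with values in $\ft$.
\end{proof}

Let $\widetilde M$ be the universal cover of $M$, and let $\widetilde P$ be the pullback of $P$. We view elements of $\Sym^2\ft$ as symmetric maps $\ft^*\to\ft$.

\begin{proposition}\label{structure}
There are $\ft$-invariant holomorphic vector fields $Y_\xi$ on $\widetilde P$, linear in $\xi\in\ft^*$, and an antiholomorphic map $b:\widetilde M\to\Sym^2\ft$ whose differential descends to $M$, such that
\begin{equation}\label{decomposition}
\Pi=\sum_iV_i\wedge Y_{\xi^i}
\end{equation}
and such that the smooth vector fields $Y'_\xi=Y_\xi-V_{b\xi}$ descend to $P$. These conditions determine each of $Y$ and $Y'$ up to the addition of $V_{S\xi}$, for a constant $S\in\Sym^2\ft$. Deck transformations change $Y$ in the same way. Moreover, the $Y_\xi$ commute.
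\end{proposition}

\begin{proof}
The local solutions of \eqref{decomposition} given by Lemma~\ref{division} commute with the Euler field. They therefore extend from a level set of $\rho$ to solutions $Y^\alpha$ over the members $U_\alpha$ of a $T_c$-invariant open cover of $M$. By Cartan's lemma at generic points and the second part of Lemma~\ref{division},
\[
Y^\alpha_\xi-Y^\beta_\xi=V_{S_{\alpha\beta}\xi},
\]
where $S_{\alpha\beta}$ is a cocycle of invariant holomorphic functions with values in $\Sym^2\ft$. An invariant partition of unity gives $S_{\alpha\beta}=S_\alpha-S_\beta$, with $S_\alpha$ smooth and $T_c$-invariant. By Hodge theory, the global form $\delbar S_\alpha$ equals $\theta+\delbar u$, where $\theta$ is a closed antiholomorphic $1$-form. The function $\theta(\overline V_a)$ is constant and vanishes on $M^T$, so it is zero. In particular $\theta$ is invariant, and by averaging we may take $u$ to be $T_c$-invariant. After subtracting $u$ from each $S_\alpha$, we have $\delbar S_\alpha=\theta$.

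Let $b$ be a primitive of $\theta$ on $\widetilde M$. It is annihilated by all $V_a$ and $\overline V_a$. The fields $Y'_\xi=Y_\xi^\alpha-V_{S_\alpha\xi}$ are globally defined on $P$, and $Y_\xi=Y'_\xi+V_{b\xi}$ is holomorphic because $S_\alpha-b$ is. Being holomorphic and invariant under the Lie algebra of $T_c$, it is $\ft$-invariant. Equation~\eqref{decomposition} holds since $S_\alpha-b$ is symmetric. Deck transformations change $b$ by constants.

A second solution $(\widehat Y,\hat b)$ satisfies $\widehat Y_\xi-Y_\xi=V_{S\xi}$, with $S$ holomorphic on $\widetilde M$. Then $S-\hat b+b$ descends to a pluriharmonic function on $M$, and so is constant. It follows that $S$ and $\hat b-b$ are both constant.

It remains to prove commutativity. The Jacobi identity reads $\sum_{i,j}V_i\wedge V_j\wedge[Y_{\xi^i},Y_{\xi^j}]=0$. Contracting with a conormal vector shows that $[Y_\xi,Y_\eta]$ is tangent to the generic orbits. This bracket is unchanged by deck transformations. By Lemma~\ref{division} and compactness of $M$, it equals $V_a$ for a constant $a\in\ft$. Vector fields of type $(1,0)$ annihilate $b$, so $[Y'_\xi,Y'_\eta]=V_a$ as well. Applying this to $\rho$ gives
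\begin{equation}\label{curvature}
y_\xi(Y'_\eta\rho)-y_\eta(Y'_\xi\rho)=\langle\mu,a\rangle,
\end{equation}
where $y_\xi$ is the projection of $Y'_\xi$ to $M$, and $Y'_\xi\rho$ is a function on $M$.

Let $M_0$ be a component of $M^T$. The fields $y_\xi$ are $T$-invariant, hence tangent to $M_0$. Since $\ft$ acts trivially on $M_0$, their restrictions are holomorphic and commute. By the Markov--Kakutani theorem, their complex flows preserve a probability measure on $M_0$. Integrating \eqref{curvature} against it gives $\langle\mu(M_0),a\rangle=0$. As $\mu(M^T)$ spans $\ft^*$, we conclude that $a=0$.
\end{proof}

The field $Y'_\xi$ is $T$-invariant, and in particular complete. Let $\kappa_\xi$ be its time-one flow, which is a $T$-equivariant diffeomorphism of $P$.

\begin{lemma}\label{flows}
The fields $V_a+Y_\xi$ generate a holomorphic action of the vector group $\fa=\ft\oplus\ft^*$ on $\widetilde P$. If $(a,\xi)$ takes a lift of $p\in P$ to a lift of $p'$, then $p'\in T\kappa_\xi(p)$. The points $p$ and $p'$ have the same stabilizer in $T$, and $\Delta_p=\Delta_{p'}$.
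\end{lemma}

\begin{proof}
If $\gamma$ is an integral curve of $Y'_\xi$ in $\widetilde P$, then $e^{V_{a(\tau)}}\gamma(\tau)$ is an integral curve of $Y_\xi$, where $a(\tau)=\int_0^\tau b(\gamma(r))\xi\,dr$. This proves the first two statements. The map $\kappa_\xi$ preserves stabilizers and takes orbit closures to orbit closures. It is equivariantly isotopic to the identity, so it preserves each component of $M^T$. Now apply (T2).
\end{proof}

\section{Noncommutative coordinate rings from branes}\label{quantization}

Throughout this section, $T$ is a coisotropic symmetry torus.

\subsection{The symplectic groupoid}

Let $\pi:T^*P\to P$ be the holomorphic cotangent bundle, let $\vartheta$ be its tautological form, and put $\varpi=d\vartheta$. We equip the trivial line bundle with the connection $D=d-\vartheta$. Its curvature is $-2\pi i\Omega$, where $\Omega=\frac1{2\pi i}\varpi$. After covectors are rescaled by $-2\pi$, these are the symplectic form and prequantization of \cite{BG}. We define Hamiltonian vector fields by $\iota_{X_H}\varpi=dH$, and we say that a symplectic groupoid with form $\varpi$ \emph{integrates} $\Pi$ if the right-invariant field $X_{t^*u}$ is $t$-related to $X_u$ for all local functions $u$. This is the condition $t_*\Omega^{-1}=\hat\sigma$.

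The group $\fa$ acts on $T^*\widetilde P$ by cotangent lifts. Its moment map is invariant, and has components $J\in\ft^*$ and $K\in\ft$ given by
\[
\langle J(z),a\rangle=z(V_a),\qquad\langle\xi,K(z)\rangle=z(Y_\xi).
\]
For covectors $x,y,z$ we put
\[
\Xi_z=Y_{J(z)}-V_{K(z)}\in\fa,\qquad c(x,y)=\langle J(x),K(y)\rangle-\langle J(y),K(x)\rangle .
\]
The following formulas are those of Xu and Weinstein~\cite{Xu,We2}, in the form used in \cite[Section 3.4]{BG}, applied to $\fa$. What matters for us is that they descend to $P$, although the action of $\fa$ need not.

\begin{proposition}\label{groupoid}
The formulas
\[
s(z)=e^{\frac12\Xi_z}\pi(z),\qquad t(z)=e^{-\frac12\Xi_z}\pi(z),\qquad xy=e^{\frac12\Xi_y}x+e^{-\frac12\Xi_x}y
\]
make $(T^*P,\varpi)$ into a holomorphic symplectic groupoid integrating $\Pi$, with contractible source fibres. The cocycle $\Theta(x,y)=e^{-\frac12c(x,y)}$ is a flat multiplicative structure for $D$. The torus acts by automorphisms, and $J:T^*P\to\ft^*$ is a groupoid homomorphism.
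\end{proposition}

\begin{proof}
We first work on $\widetilde P$. The map $z\mapsto e^{\frac12\Xi_z}z$ is a biholomorphism, so $s$ is a submersion whose fibres are isomorphic to cotangent spaces. The condition $s(x)=t(y)$ says that the two summands of $xy$ have the same base point. The maps $J$, $K$ and $\Xi$ are additive under the product. It follows that $s(xy)=s(y)$ and $t(xy)=t(x)$, and that both bracketings of $xyz$ equal
\[
e^{\frac12(\Xi_y+\Xi_z)}x+e^{\frac12(\Xi_z-\Xi_x)}y+e^{-\frac12(\Xi_x+\Xi_y)}z .
\]
The units are the zero covectors, and the inverse of $z$ is $-z$.

Acting by a variable element $v\in\fa$ adds $\langle(J,K),dv\rangle$ to the pullback of $\vartheta$. Hence the multiplication $m$ satisfies
\[
m^*\vartheta=\mathrm{pr}_1^*\vartheta+\mathrm{pr}_2^*\vartheta-\tfrac12dc .
\]
Thus $\varpi$ is multiplicative and $\Theta$ is flat. The cocycle identity holds because $c$ is biadditive.

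By \eqref{decomposition}, the value of $\Xi_z$ at $\pi(z)$ is $\Pi(z,\cdot\,)$. So at a unit $p$, the differentials of $s$ and $t$ send $(v,\beta)\in T_pP\oplus T_p^*P$ to $v+\frac12\Pi(\beta,\cdot\,)$ and $v-\frac12\Pi(\beta,\cdot\,)$. The vector $X_{t^*u}$ lies in $\ker ds$ and has $\beta=du$, so its image under $dt$ is $X_u$.

Finally, if $Y_\xi$ is replaced by $Y_\xi+V_{S\xi}$ with $S$ symmetric, then $K$ becomes $K+SJ$. The vector field $\Xi_z$ and the function $c$ are unchanged. Deck transformations therefore act by automorphisms of all these structures, which descend to $T^*P$.
\end{proof}

By Lemma~\ref{flows}, for an arrow $z$ with $J(z)=\xi$ we have
\begin{equation}\label{shift}
s(z)\in T\kappa_{\xi/2}(\pi(z)),\qquad t(z)\in T\kappa_{-\xi/2}(\pi(z)).
\end{equation}
In particular, $s(z)$, $\pi(z)$ and $t(z)$ have the same stabilizer and the same polytope.

\subsection{Branes via symplectic reduction}\label{reduction}

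We now reduce by the scaling group, following \cite[Theorem 3.4]{BG}. Let
\[
Z_n=\{z\in T^*P:\deg J(z)=n\}/\CC^*,\qquad n\in\ZZ .
\]
The disjoint union of these spaces is a holomorphic symplectic groupoid over $M$, and $Z_0=T^*M$ is the source simply connected groupoid of $\sigma$. The connection $D$ reduces to a prequantization $(U_n,D_n)$ of $Z_n$, whose sections are the functions of degree $n$ on the level set. The cocycle $\Theta$ reduces to a multiplicative structure on these bundles.

Let $W$ be the real vector field on $T^*P$ with $\iota_W\varpi=t^*\partial\rho$. It is right-invariant and projects under $t$ to the generator of $\varphi_\tau$, so it is complete. Denote its flow by $\chi_\tau$, and let $\ell_\tau:P\to T^*P$ be the restriction of $\chi_\tau$ to the units. The $\ell_\tau$ form a one-parameter group of bisections, equivariant for $T_c$ and $\CC^*$, with $s\ell_\tau=\mathrm{id}$ and $t\ell_\tau=\varphi_\tau$. If $\hat V_a$ is the cotangent lift of $V_a$, then $W\langle J,a\rangle=\varpi(W,\hat V_a)=t^*\langle\mu,a\rangle$. Therefore
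\begin{equation}\label{average}
J\circ\ell_n=\int_0^n\mu\circ\varphi_\tau\,d\tau .
\end{equation}
This has degree $n$, so we may define $\cL_n=\ell_n(P)/\CC^*\subset Z_n$.

In Appendix~\ref{comparison} we check that $\chi_n:Z_0\to Z_n$ identifies the pair of A-branes $(\cL,\cB_{n,0})$ with $\cL_n$ and $(U_n,D_n)$, compatibly with products. We may thus compute morphisms in $Z_n$ or, equivalently, $\CC^*$-equivariantly in $T^*P$.

\subsection{The polarization and the spaces of morphisms}\label{polarization}

The fibres of $J$ are Lagrangian only when $M$ is toric. In general, for an orbit $O\subset P$ and $\xi\in\ft^*$, we define the \emph{leaf}
\[
N_{O,\xi}=\pi^{-1}(O)\cap J^{-1}(\xi).
\]
If it is nonempty, it is an affine bundle over $O$ modelled on the conormal bundle. The restriction of $\vartheta$ to it is the pullback of the closed invariant form on $O$ defined by $\xi$, so it is Lagrangian. A function $\psi$ on it is $D$-flat if and only if
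\begin{equation}\label{flat}
\psi=\pi^*\phi,\qquad\text{where}\quad V_a\phi=\langle\xi,a\rangle\phi\quad\text{for all }a\in\ft .
\end{equation}
In particular, a leaf can be Bohr--Sommerfeld only if $\xi\in\Lambda$.

Over the open set where the action is locally free, the leaves form a holomorphic foliation $\cF_T$. By \eqref{shift}, a vector $v\in\ker dJ$ belongs to $\cF_T$ if and only if $ds(v)$ is tangent to an orbit, and the same holds with $t$ in place of $s$. Since $J$ is a homomorphism, $\cF_T$ is a subgroupoid of the tangent groupoid. In other words, the polarization is multiplicative.

To find the leaves which meet the Lagrangian brane, we apply the polytope argument of \cite[Proposition 3.5]{BG} to each orbit closure. The flow $\varphi_\tau$ no longer preserves the orbits, but it does preserve their polytopes.

\begin{proposition}\label{intersection}
Let $n\geq0$. The leaf $N_{O,\xi}$ meets $\ell_n(P)$ if and only if $\xi\in n\Delta_O^\circ$. Its closure meets $\ell_n(P)$ if and only if $\xi\in n\Delta_O$.
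\end{proposition}

\begin{proof}
The case $n=0$ is clear, so let $n>0$. The arrow $\ell_\tau(p)$ joins $p$ to $\varphi_\tau(p)$, so these points have the same polytope. Hence $\mu(\varphi_\tau(p))\in\Delta_p^\circ$, and \eqref{average} gives $\frac1nJ\ell_n(p)\in\Delta^\circ_p$. The map $\frac1nJ\ell_n$ is invariant under $T_c\cdot\CC^*$. By (T2), its restriction to $\overline O$ therefore induces a continuous self-map of $\Delta_O$ which takes each open face into itself. The linear homotopy to the identity preserves the boundary, so this map has degree one and is surjective. Thus $J\ell_n(O)=n\Delta_O^\circ$ for every orbit $O$. By \eqref{shift}, we have $N_{O,\xi}=s^{-1}(O_1)\cap J^{-1}(\xi)$, where $O_1=\kappa_{\xi/2}(O)$ has the same polytope as $O$. The first statement follows.

If the closure of $N_{O,\xi}$ meets $\ell_n(P)$, then so does $N_{O',\xi}$ for some orbit $O'\subset\overline O$, and hence $\xi\in n\Delta_O$. Conversely, if $\xi\in n\Delta_O$, then $\xi\in n\Delta^\circ_{O'}$ for some $O'\subset\overline O$, and there is a point $z=\ell_n(p)$ in $N_{O',\xi}$. Since $\ell_n$ is equivariant, $z$ is fixed by the stabilizer of $p$ in $T_c$, which is also the stabilizer of $q=\pi(z)$.

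Take coordinates as in (T1) at $q$. Then $z$ is a linear combination of the forms $d\log x_j$ with $j\leq k$, and of those $dx_j$ with $j>k$ whose weights are trivial on the stabilizer. Each of the latter coordinates becomes invariant after multiplication by a monomial in $x_1,\dots,x_k$. Hence $z$ extends to a holomorphic $1$-form $\beta$ near $q$ for which $J\circ\beta$ is constant, and so equal to $\xi$. As $q\in\overline O$, the values of $\beta$ on $O$ are points of $N_{O,\xi}$ which accumulate at $z$.
\end{proof}

For $\xi$ of degree $n$, let $\cS_\xi\subset J^{-1}(\xi)$ be the union of the leaves whose closures meet $\ell_n(P)$. Let $\mathcal H_\xi$ be the space of functions on $\cS_\xi$ which are locally restrictions of holomorphic functions and are $D$-flat on every leaf. By \eqref{flat} they have degree $n$, and so they are sections of $U_n$. Following \cite[Section 2.6]{BG}, we define
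\begin{equation}\label{homdef}
\Hom(\cL,\cB_{n,0})=\bigoplus_{\deg\xi=n}\mathcal H_\xi .
\end{equation}
Closures are used so that the singular fibres of the toric case are kept whole, as they are in \cite{BG}. Indeed, if $M$ is toric, then $\cS_\xi$ is the entire fibre $J^{-1}(\xi)$ when this meets the brane, and is empty otherwise. So \eqref{homdef} is their definition in that case.

\begin{proposition}\label{homs}
Let $\xi$ have degree $n\geq0$. If $\xi\notin\Lambda$, then $\mathcal H_\xi=0$. If $\xi=\lambda\in\Lambda$, then $f\mapsto\pi^*f|_{\cS_\lambda}$ is an isomorphism $R_\lambda\to\mathcal H_\lambda$. Consequently
\[
\Hom(\cL,\cB_{n,0})\cong H^0(M,L^{\otimes n}).
\]
\end{proposition}

\begin{proof}
The first statement follows from \eqref{flat}. In degree zero only $\cS_0=J^{-1}(0)$ is nonempty, and restriction to the zero section identifies $\mathcal H_0$ with the holomorphic functions on $M$, which are constant.

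Let $n>0$. By Proposition~\ref{intersection}, $\cS_\lambda=J^{-1}(\lambda)\cap\pi^{-1}(P_\lambda)$. If $P_\lambda$ is empty, then $R_\lambda=0$ by (T3). Otherwise $P_\lambda$ is dense, and there are $k\geq1$ and $f_1,\dots,f_r\in R_{k\lambda}$ without common zeros on $P_\lambda$. The forms $\frac1kd\log f_j$ are local holomorphic sections of $\cS_\lambda\to P_\lambda$, and their domains cover $P_\lambda$. Together with \eqref{flat}, this identifies $\mathcal H_\lambda$ with the space of holomorphic functions $\phi$ of weight $\lambda$ on $P_\lambda$.

We extend $\phi$ to $P$ as in \cite{GS}. The function $|\phi|^k/\max_j|f_j|$ is continuous and $T$-invariant on $P_\lambda/\CC^*$. The closure of every orbit in this space meets its compact subset $\mu^{-1}(\lambda/n)$, so the function is bounded. Thus $\phi$ is bounded near every point of $P$, and it extends by Riemann's theorem.
\end{proof}

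\subsection{The deformed product}

Let $\psi_1\in\mathcal H_\lambda$ and $\psi_2\in\mathcal H_\nu$. If $x\in\cS_\lambda$ and $y\in\cS_\nu$ are composable, then $\pi(x)$, $\pi(y)$ and $\pi(xy)$ have the same polytope, and convexity gives $xy\in\cS_{\lambda+\nu}$. The product prescribed in \cite{BG} is the element $\psi_1*\psi_2\in\mathcal H_{\lambda+\nu}$ satisfying
\begin{equation}\label{productdef}
(\psi_1*\psi_2)(xy)=\Theta(x,y)\,\psi_1(x)\,\psi_2(y)
\end{equation}
for all such pairs. Its existence and uniqueness are part of our main theorem.

\begin{theorem}\label{main}
Let $L$ be an ample Poisson module on a projective manifold $M$, and let $T$ be a coisotropic symmetry torus. Then \eqref{productdef} determines a product on $\cA=\bigoplus_{n\geq0}\Hom(\cL,\cB_{n,0})$. Under the canonical isomorphism of graded vector spaces $\cA\cong R$, it is given by
\begin{equation}\label{product}
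f*g=\big(e^{-\frac12Y_\nu}f\big)\big(e^{\frac12Y_\lambda}g\big),\qquad f\in R_\lambda,\ g\in R_\nu .
\end{equation}
The algebra $\cA$ is an associative unital domain. Up to graded isomorphism, it is independent of the invariant metric and of the coisotropic torus. The products $*_\hbar$ associated to $\hbar\hat\sigma$ are entire in $\hbar\in\CC$, and
\[
f*_\hbar g=fg+\tfrac{i\hbar}{4\pi}\,\hat\sigma(df,dg)+O(\hbar^2).
\]
\end{theorem}

\begin{proof}
The right hand side of \eqref{product} is a holomorphic function of weight $\lambda+\nu$ on $\widetilde P$. Replacing $Y_\xi$ by $Y_\xi+V_{S\xi}$ multiplies it by
\[
\exp\big(-\tfrac12\langle\lambda,S\nu\rangle+\tfrac12\langle\nu,S\lambda\rangle\big)=1 .
\]
So it is independent of the choice of $Y$, and it descends to an element of $R_{\lambda+\nu}$.

Lift a composable pair $(x,y)\in\cS_\lambda\times\cS_\nu$ to a composable pair in $T^*\widetilde P$, and put $p=\pi(xy)$. Then $\pi(x)=e^{-\frac12\Xi_y}p$ and $\pi(y)=e^{\frac12\Xi_x}p$, so that
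\[
f(\pi(x))=e^{\frac12\langle\lambda,K(y)\rangle}\big(e^{-\frac12Y_\nu}f\big)(p),\qquad
g(\pi(y))=e^{-\frac12\langle\nu,K(x)\rangle}\big(e^{\frac12Y_\lambda}g\big)(p).
\]
The two scalar factors multiply to $\Theta(x,y)^{-1}$. Hence \eqref{product} solves \eqref{productdef}. If $x'\in\cS_\lambda$ and $y'\in\cS_\nu$ have a common base point, then $x'+y'$ is the product of $e^{-\frac12\Xi_{y'}}x'$ and $e^{\frac12\Xi_{x'}}y'$. So the points $\pi(xy)$ fill $\pi(\cS_\lambda)\cap\pi(\cS_\nu)$, which is dense when $f$ and $g$ are nonzero. This gives uniqueness.

Since the $Y_\xi$ commute, for $h\in R_\eta$ both bracketings of $f*g*h$ equal
\[
\big(e^{-\frac12Y_{\nu+\eta}}f\big)\big(e^{\frac12Y_{\lambda-\eta}}g\big)\big(e^{\frac12Y_{\lambda+\nu}}h\big).
\]
The constant $1$ is a unit. Products of nonzero weight vectors are nonzero, and $\Lambda$ is an orderable group, so $\cA$ is a domain. Rescaling $\hat\sigma$ by $\hbar$ rescales $Y$ by $\hbar$. This gives the holomorphic dependence, and the expansion follows from $\{f,g\}=fY_\lambda g-gY_\nu f$.

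Formula~\eqref{product} does not involve the metric. Suppose that $T$ is contained in a symmetry torus $T'$, which is then coisotropic as well. By the uniqueness in Proposition~\ref{structure}, an element of $T'_c$ changes $Y'$ by a constant $S\in\Sym^2\ft$. This defines a continuous homomorphism from a compact group to a vector space, which must be trivial. The form $db$ annihilates the orbits of $T'$, just as it does those of $T$. Thus the $Y_\xi$ are $\ft'$-invariant, and $\xi\mapsto Y_{\xi|_\ft}$ satisfies Proposition~\ref{structure} for $T'$. So $T$ and $T'$ give the same product. Finally, the graded Poisson automorphisms of $R$ form a linear algebraic group, and its maximal tori are conjugate.
\end{proof}

\subsection{Examples}

\begin{example}[R-matrices]\label{rmatrix}
Let a torus act on any polarized manifold $(M,L)$, and let $\hat\sigma$ be induced by $C\in\wedge^2\ft$. It is tangent to the orbits, which are therefore coisotropic. We may take $Y_\xi=\frac{i}{4\pi}V_{C(\xi,\cdot)}$, and \eqref{product} becomes
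\[
f*g=e^{\frac{i}{4\pi}C(\lambda,\nu)}fg .
\]
For toric $M$ this is \cite[Theorem 3.6]{BG}. It now applies equally to Grassmannians, flag manifolds, and Hilbert schemes of points on toric surfaces.
\end{example}

\begin{example}[Twisted coordinate rings]
The scaling group is coisotropic exactly when $\sigma=0$. A Poisson module structure is then a holomorphic vector field $y$ on $M$, and $\Pi$ is the wedge product of the Euler field with a multivalued lift $Y$ of $y$. For $f\in R_n$ put $\hat f=e^{\frac{n-1}2Y}f$. Then \eqref{product} reads
\[
\widehat{f*g}=\hat f\cdot e^{nY}\hat g .
\]
If a deck transformation adds $S$ times the Euler field to $Y$, it multiplies $\hat f$ by $e^{n(n-1)S/2}$. This is also the monodromy of a product $f_0\,(e^Yf_1)\cdots(e^{(n-1)Y}f_{n-1})$ of functions of degree one. So $f\mapsto\hat f$ identifies $R_n$ with
\[
H^0\big(M,\ L\otimes\alpha^*L\otimes\dots\otimes(\alpha^{n-1})^*L\big),\qquad\alpha=e^y,
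\]
and $\cA$ is the twisted homogeneous coordinate ring of $(M,L,\alpha)$~\cite{AVdB}. This includes translations of abelian varieties, which in general do not lift to $L$.
\end{example}

\begin{example}[Elliptic ruled surfaces]
Let $L_0,L_1$ be line bundles of degrees $0<d_0<d_1$ on an elliptic curve with flat coordinate $u$. Let $P$ be the complement of the zero section in $L_0^*\oplus L_1^*$, with its fibrewise action of $T=(\CC^*)^2$. Trivialize both bundles on the universal cover by their Appell--Humbert factors of automorphy, with fibre coordinates $w_0,w_1$. Deck transformations change $\partial_u$ by multiples of $V=d_0w_0\partial_{w_0}+d_1w_1\partial_{w_1}$ which are antilinear in the period. Thus $\Pi=V\wedge\partial_u$ is a Poisson module structure for which $T$ is coisotropic. The algebra $\cA$ is the sum of the spaces $H^0(L_0^{\otimes j}\otimes L_1^{\otimes l})$, for $j,l\geq0$, and the product of theta functions of degrees $d_f$ and $d_g$ is
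\[
(f*g)(u)=f\big(u-\tfrac12d_g\big)\,g\big(u+\tfrac12d_f\big).
\]
Here $\sigma\neq0$, since $d_0\neq d_1$. Every automorphism of the ruled surface $M$ preserves the negative section and its normal bundle, so all holomorphic vector fields on $M$ are vertical. Hence $\sigma$ is not induced by an R-matrix for any Lie algebra acting on $M$.
\end{example}

\section{Torus symmetry from multiplicative polarizations}

In this section $L$ is an arbitrary ample Poisson module, and no symmetry is assumed. We show that the hypothesis of Theorem~\ref{main} is forced by the method.

\subsection{The classical limit of a polarization}

Let $(\cG,\varpi)$ be any holomorphic symplectic groupoid over $P$ which integrates $\Pi$. We do not require it to be Hausdorff or source simply connected. We identify its Lie algebroid $\ker ds|_P$ with $T^*P$, by matching $X_{t^*u}$ with $du$. As in Section~\ref{reduction}, working over $P$ treats all the branes $\cB_{n,0}$ at once.

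\begin{definition}
A \emph{multiplicative polarization} of $\cG$ is a holomorphic Lagrangian foliation $\cF$ of $s^{-1}(P^\circ)\cap t^{-1}(P^\circ)$ whose tangent bundle is a subgroupoid of $T\cG$. Here $P^\circ$ is the complement of a proper closed analytic subset of $P$.
\end{definition}

No condition is placed on the singularities of $\cF$ outside $P^\circ$. We recall the infinitesimal data of such a foliation from \cite{Ha} and \cite[Theorem 1]{JO}, together with the short proofs.

The projection $ds$ preserves $\cF|_{P^\circ}$. It therefore splits this bundle into a foliation $F\subset TP^\circ$ and a subbundle of $T^*P^\circ$. Since $\cF$ is Lagrangian, the latter is the annihilator $F^\perp$. The right translates of $F^\perp$ make up $\cF\cap\ker ds$. So $ds:\cF\to F$ is fibrewise surjective, and $\cF$ is a Lie subgroupoid of $T\cG$. Since $s$ takes leaves to leaves, the Bott connection preserves the kernel of $(T\cG/\cF)|_{P^\circ}\to TP^\circ/F$. This kernel is $T^*P^\circ/F^\perp=F^*$, which thus has a flat connection along $F$. We call a local holomorphic function $u$ \emph{affine} if $du|_F$ is parallel.

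\begin{lemma}\label{affine}
The Poisson bracket of two affine functions is affine. If $du|_F=0$, then $X_{t^*u}$ is tangent to $\cF$ and $X_u$ is tangent to $F$.
\end{lemma}

\begin{proof}
The field $X_{t^*u}$ preserves $\cF$ if and only if its tangent lift is tangent to the submanifold $\cF\subset T\cG$. This lift is right-invariant on $T\cG$, so it is enough to test the condition along the units $F$ of $\cF$. There it says that $du|_F$ is parallel for the Bott connection. Vector fields preserving $\cF$ are closed under the Lie bracket, which proves the first statement. The second follows from the description of $\cF\cap\ker ds$, and from $dt(\cF)\subset F$.
\end{proof}

The groupoid $(\cG,\varpi/\hbar)$ integrates $\hbar\Pi$, and $\cF$ polarizes it for every $\hbar\neq0$. The classical limit is obtained by dilating the directions normal to the units, which replaces $\cG$ by $T^*P$ and $\cF$ by its linearization. The local leaves of the linearization are
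\[
\{\beta\in T^*P|_O:\ \beta|_{TO}=\alpha\},
\]
where $O$ is a local leaf of $F$ and $\alpha$ is a parallel $1$-form on $O$. For $f\in R_n$, the function $\pi^*f$ is flat for $d-\vartheta$ on such a leaf if and only if $df|_{TO}=f\alpha$. We therefore call a nonzero element $f\in R_n$ \emph{polarized} if the local branches of $\log f$ are affine.

\begin{definition}
A multiplicative polarization is \emph{faithful} if every $R_n$ is spanned by polarized elements. It is \emph{unital} if $\cG$ carries a holomorphic line bundle with connection of curvature $-\varpi$ whose holonomy is trivial on every leaf through a unit.
\end{definition}

Faithfulness asks that, at $\hbar=0$, the flat sections along Bohr--Sommerfeld leaves account for all of $H^0(M,L^{\otimes n})$, as they do in \cite[Theorem 2.9]{BG}. Unitality is needed for the identity morphism, which is the flat section extending the constant $1$ on the identity bisection \cite[Section 2.7.3]{BG}.

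\subsection{Recovering the torus}

\begin{proposition}\label{recover}
If $\cF$ is faithful, then there is a symmetry torus $T$ such that $F$ is tangent to the $T$-orbits on a dense open set. In particular, the generic orbits of $T$ are coisotropic.
\end{proposition}

\begin{proof}
Give a polarized element $f\in R_n$ the label $(n,\alpha)$, where $\alpha=d\log f|_F$ is a meromorphic section of $F^*$. The elements with a given label, together with zero, form a vector space $R_{n,\alpha}$. Labels add under multiplication.

Let $(n,\alpha_1),\dots,(n,\alpha_r)$ be distinct labels. Near a generic point there is a parallel holomorphic section $X$ of $F$ for which the functions $c_j=\alpha_j(X)$ take pairwise distinct values. They satisfy $Xc_j=0$, and $Xf_j=c_jf_j$ for $f_j\in R_{n,\alpha_j}$. By the Vandermonde determinant, a sum of local eigenfunctions of $X$ with the eigenvalues $c_j$ vanishes only if each term does. Thus $R$ is the direct sum of the spaces $R_{n,\alpha}$.

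The labels generate a torsion-free abelian group $\Lambda$, which is finitely generated because $R$ is. The grading defines an effective action of the torus $T=\Hom(\Lambda,\CC^*)$ on $R$, and hence on $P$. This torus contains the scaling group.

Let $f\in R_{n,\alpha}$ and $g\in R_{m,\beta}$ be nonzero, and write $\{f,g\}=\sum_jh_j$ with $h_j\in R_{n+m,\alpha_j}$. We may assume that the $\alpha_j$ are distinct and that $\alpha_1=\alpha+\beta$. Choose $X$ as above. By Lemma~\ref{affine}, the function $u=\{\log f,\log g\}$ is affine, so $X^2u=0$. Therefore
\[
\sum_j(c_j-c_1)^2h_j=(X-c_1)^2(ufg)=(X^2u)fg=0 .
\]
It follows that $h_j=0$ for $j\neq1$. So the bracket respects the grading, and $T$ preserves $\Pi$.

Choose finitely many polarized generators of $R$, a point $p\in P^\circ$ at which none of them vanishes, and a vector $v\in F_p$. The homomorphism $(n,\alpha)\mapsto\alpha(v)$ from $\Lambda$ to $\CC$ is an element $a\in\ft$. The vectors $v$ and $V_a(p)$ agree on the generators, so they are equal. The last statement follows because $F$ is coisotropic, by Lemma~\ref{affine}.
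\end{proof}

\subsection{Holonomy along the identity bisection}

\begin{proposition}\label{holonomy}
If $\cF$ is faithful and unital, then the torus of Proposition~\ref{recover} is coisotropic.
\end{proposition}

\begin{proof}
Suppose that the orbit through $q\in P$ is not coisotropic. By (T1), there are local eigenfunctions $x$ and $x'$ of $\ft$ which vanish at $q$ and satisfy $\{x,x'\}(q)\neq0$. Near $q$, let $y$ be the unique solution of $\{x,y\}=1$ which vanishes on the hypersurface $x'=0$. Let $\lambda$ be the weight of $x$. By invariance of the bracket, the function $V_ay+\langle\lambda,a\rangle y$ Poisson commutes with $x$. It also vanishes on $x'=0$, so it is zero. Hence $H=xy$ is $\ft$-invariant, and $dH|_F=0$. By Lemma~\ref{affine}, $X_{t^*H}$ is tangent to $\cF$.

As in Weinstein's splitting theorem~\cite{We1}, complete $x,y$ to coordinates $(x,y,w)$ on a polydisc centred at $q$, in which $X_y=\partial_x$ and $X_x=-\partial_y$. Then $X_H=x\partial_x-y\partial_y$, and the integral curve of $iX_H$ through $p=(x_0,y_0,w_0)$ is the circle
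\[
\gamma(\tau)=(e^{i\tau}x_0,\,e^{-i\tau}y_0,\,w_0),\qquad0\leq\tau\leq2\pi .
\]
The complement of $P^\circ$ has real codimension at least two. So for almost every $p$, this circle lies in $P^\circ$ and $x_0y_0\notin\ZZ$. Fix such a point.

The fields $X_{t^*y}$ and $-X_{t^*x}$ commute, and since they are right-invariant, their flows exist as long as those of their projections do. Flowing from the unit at $p$, we obtain a holomorphic map $\iota$ from the bidisc $w=w_0$ to $s^{-1}(p)$, with $t\iota=\mathrm{id}$, which takes $\partial_x$ and $\partial_y$ to these two fields. In particular $\iota^*\varpi=dx\wedge dy$. The loop $\iota\gamma$ is an integral curve of $iX_{t^*H}$, so it lies in the leaf of $\cF$ through the unit at $p$. It bounds a disc in the image of $\iota$. Hence any connection of curvature $-\varpi$ has holonomy
\[
\exp\oint_\gamma x\,dy=e^{-2\pi ix_0y_0}\neq1
\]
around this loop, and $\cF$ is not unital.
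\end{proof}

We can now describe the range of the method.

\begin{theorem}\label{range}
For an ample Poisson module on a projective manifold, the following are equivalent.
\begin{enumerate}
\item Some holomorphic symplectic groupoid integrating $\Pi$ has a faithful and unital multiplicative polarization.
\item There is a coisotropic symmetry torus.
\item Every maximal torus of graded Poisson automorphisms of $R$ is coisotropic.
\end{enumerate}
When they hold, the branes $B_n$ are quantized by the algebra of Theorem~\ref{main}.
\end{theorem}

\begin{proof}
Propositions~\ref{recover} and~\ref{holonomy} show that (1) implies (2). Conditions (2) and (3) are equivalent, because maximal tori are conjugate and a symmetry torus containing a coisotropic one is coisotropic. Given (2), take the groupoid of Proposition~\ref{groupoid} and the polarization $\cF_T$. It is invariant under fibrewise dilations, so it equals its linearization. By \eqref{flat} every weight vector in $R$ is polarized, and so $\cF_T$ is faithful. The leaves through the units are the $N_{O,0}$, on which $\vartheta$ vanishes. Hence $\cF_T$ is unital.
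\end{proof}

\begin{corollary}\label{plane}
Let $\sigma$ be a nonzero Poisson structure on $\PP^2$. It has a Poisson module structure on $\mathcal O(1)$ satisfying the conditions of Theorem~\ref{range} if and only if its divisor of zeros is a triangle, or the sum of a double line and a different line.
\end{corollary}

\begin{proof}
Let $T$ be a coisotropic symmetry torus. Its image in $PGL_3$ is nontrivial, since $\sigma\neq0$. If the image has dimension two, then $\sigma$ is toric and vanishes on a triangle. Otherwise Proposition~\ref{structure} shows that $\sigma$ is the projection of $V\wedge Y$, where $V$ and $Y$ are commuting linear vector fields on $\CC^3$, and $V$ is diagonalizable and not scalar. If $Y$ is diagonalizable, we again get a triangle. If it is not, then $V$ has a two-dimensional eigenspace, and $Y$ is a nilpotent endomorphism of this eigenspace, modulo $V$ and scalars. In suitable affine coordinates $\sigma$ is then a multiple of $x\partial_x\wedge\partial_y$, which vanishes on $x=0$ and doubly at infinity.

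Conversely, $\sigma$ is determined up to scale by its divisor. In each of the two cases it therefore lifts to a bivector $V\wedge Y$ as above, with $V$ generating an action of $\CC^*$. This action and the scaling group generate a coisotropic torus.
\end{proof}

\begin{remark}
If $\sigma$ vanishes on a smooth cubic, then no nontrivial torus in $PGL_3$ preserves it. Proposition~\ref{recover} then excludes every faithful polarization, without reference to a prequantization. The Weyl structure $\partial_x\wedge\partial_y$ is excluded as well, although it comes from an abelian R-matrix and is integrated by the cotangent bundle. Both structures have well-known quantizations, namely the Sklyanin algebra~\cite{ATV} and the homogenized Weyl algebra. Theorem~\ref{range} concerns morphisms computed from flat sections on the Bohr--Sommerfeld leaves of a fixed multiplicative polarization. It leaves open whether a different definition of morphisms between A-branes can produce these algebras.
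\end{remark}

\appendix

\section{Comparison with the lifted branes}\label{comparison}

In this appendix we relate the reduced spaces of Section~\ref{reduction} to the branes \eqref{branes}, as is done for toric varieties in \cite[Appendix A]{BG}. By definition, the lifted brane $\cB_{n,0}$ on the real symplectic groupoid $(Z_0,\operatorname{Im}\Omega)$ has holomorphic prequantization $t^*B_n\otimes(U_0,D_0)$. Let $\Phi$ be the symplectic groupoid automorphism which integrates $\varphi_1$. The lifted branes are multiplied using the product
\begin{equation}\label{twisted}
(n,g)\cdot(m,g')=\big(n+m,\ \Phi^{-m}(g)\,g'\big)
\end{equation}
on $\ZZ\times Z_0$, together with a flat associative lift of this product to the prequantizations.

\begin{proposition}
The diffeomorphisms $\chi_n:Z_0\to Z_n$ take $\cL$ to $\cL_n$, and take \eqref{twisted} to the product of $\bigsqcup_nZ_n$. They lift to flat isomorphisms from $t^*B_n\otimes(U_0,D_0)$ to $(U_n,D_n)$ which preserve the multiplicative structures.
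\end{proposition}

\begin{proof}
By construction $\chi_n(\cL)=\cL_n$. Cartan's formula and the identity $t\chi_\tau=\varphi_\tau t$ give
\[
\chi_n^*\vartheta=\vartheta+t^*\!\int_0^n\varphi_\tau^*\partial\rho\,d\tau+dG_n,\qquad G_n=\int_0^n\chi_\tau^*\big(\vartheta(W)\big)\,d\tau ,
\]
and $G_n$ is $\CC^*$-invariant. Functions of degree $n$ on the level set $\deg J=0$ are sections of $t^*L^{\otimes n}$. Comparing with \eqref{branes}, we see that $\psi\mapsto e^{-G_n}\chi_n^*\psi$ is a flat isomorphism between the two prequantizations. It is holomorphic, since the complex structures on base and bundle are determined by the connection. The same formula shows that $\ell_n^*\Omega=\int_0^n\varphi^*_\tau\omega\,d\tau$ is real, so $\cL_n$ is Lagrangian for $\operatorname{Im}\Omega$.

Conjugation by the Lagrangian bisection $\cL_1$ is a symplectic automorphism of the source connected groupoid $Z_0$ which covers $\varphi_1$. It therefore equals $\Phi$. Since $W$ is right-invariant, $\chi_n$ is left multiplication by $\cL_n$, and so
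\[
\chi_n(g)\,\chi_m(g')=\cL_n\,g\,\cL_m\,g'=\cL_{n+m}\,\Phi^{-m}(g)\,g'=\chi_{n+m}\big(\Phi^{-m}(g)\,g'\big).
\]
The two multiplicative structures are now flat isomorphisms between the same line bundles over the connected manifolds $Z_n\times_MZ_m$. Their ratios are constants, and by associativity these constants form a $2$-cocycle on $\ZZ$ with values in $\CC^*$. Since $H^2(\ZZ,\CC^*)=0$, we can remove them by rescaling the isomorphism in each degree.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ATV} M.~Artin, J.~Tate and M.~Van den Bergh, \emph{Some algebras associated to automorphisms of elliptic curves}, in The Grothendieck Festschrift, Vol.~I, Birkh\"auser, 1990, 33--85.

\bibitem{AVdB} M.~Artin and M.~Van den Bergh, \emph{Twisted homogeneous coordinate rings}, J. Algebra 133 (1990), 249--271.

\bibitem{At} M.~F.~Atiyah, \emph{Convexity and commuting Hamiltonians}, Bull. London Math. Soc. 14 (1982), 1--15.

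\bibitem{BG} F.~Bischoff and M.~Gualtieri, \emph{Brane quantization of toric Poisson varieties}, arXiv:2108.01658.

\bibitem{CLS} L.~Cirio, G.~Landi and R.~J.~Szabo, \emph{Algebraic deformations of toric varieties I. General constructions}, Adv. Math. 246 (2013), 33--88.

\bibitem{Gu} M.~Gualtieri, \emph{Branes on Poisson varieties}, in The Many Facets of Geometry, Oxford University Press, 2010, 368--394.

\bibitem{GS} V.~Guillemin and S.~Sternberg, \emph{Geometric quantization and multiplicities of group representations}, Invent. Math. 67 (1982), 515--538.

\bibitem{GW} S.~Gukov and E.~Witten, \emph{Branes and quantization}, Adv. Theor. Math. Phys. 13 (2009), 1445--1518.

\bibitem{Ha} E.~Hawkins, \emph{A groupoid approach to quantization}, J. Symplectic Geom. 6 (2008), 61--125.

\bibitem{JO} M.~Jotz and C.~Ortiz, \emph{Foliated groupoids and their infinitesimal data}, arXiv:1109.4515.

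\bibitem{Ki} F.~Kirwan, \emph{Cohomology of Quotients in Symplectic and Algebraic Geometry}, Princeton University Press, 1984.

\bibitem{LW} N.~C.~Leung and D.~Wang, \emph{Geometric quantizations of mixed polarizations on K\"ahler manifolds with T-symmetry}, arXiv:2301.01011.

\bibitem{Lu} D.~Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France 33 (1973), 81--105.

\bibitem{Sj} R.~Sjamaar, \emph{Holomorphic slices, symplectic reduction and multiplicities of representations}, Ann. of Math. 141 (1995), 87--129.

\bibitem{TWZ} X.~Tang, X.~Wang and J.~J.~Zhang, \emph{Twists of graded Poisson algebras and related properties}, arXiv:2206.05639.

\bibitem{We1} A.~Weinstein, \emph{The local structure of Poisson manifolds}, J. Differential Geom. 18 (1983), 523--557.

\bibitem{We2} A.~Weinstein, \emph{Symplectic groupoids, geometric quantization, and irrational rotation algebras}, in Symplectic Geometry, Groupoids, and Integrable Systems, Springer, 1991, 281--290.

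\bibitem{Xu} P.~Xu, \emph{Poisson manifolds associated with group actions and classical triangular $r$-matrices}, J. Funct. Anal. 112 (1993), 218--240.

\bibitem{Zh} J.~J.~Zhang, \emph{Twisted graded algebras and equivalences of graded categories}, Proc. London Math. Soc. 72 (1996), 281--311.

\end{thebibliography}

\end{document}
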